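\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,a4wide,hyperref}
\numberwithin{equation}{section}

\title{Magnetic Symmetry Restoration and the Swampland}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
I show that the Festina Lente (FL) conjecture gives a sharp bound on tachyons. Magnetic flux through a Nariai black hole can hold a Higgs field at the top of its potential. If FL is imposed on these black holes, then at any maximum or saddle of height $V_0>0$ with an unbroken, weakly coupled $U(1)$ factor, some tachyon must obey $|m^2|\geq\sqrt2\,g|q|V_0^{1/2}$. In the abelian Higgs model this is $\lambda\geq g^2q^2/2$, so the Higgs is at least as heavy as the gauge boson. The earlier thermal bound scales as $\lambda\gtrsim g^4$, contains an undetermined constant, and weakens with the number of light species. Together with known lattice results, the new bound excludes a first-order transition in this model. The Standard Model satisfies it by a factor of eight. For a singlet inflaton and unchanged Higgs mass term and hypercharge coupling, it limits the inflationary scale to $176$ GeV. Higgsing along flat directions with Hubble-size masses does not evade it. I also show that the crunch behind FL does not require exactly Nariai or exactly homogeneous initial data.
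\end{abstract}

\section{Introduction}

Among the swampland conjectures, Festina Lente (FL) is unusual in constraining the lightest particles of a theory. Given a vacuum energy $V>0$ and an unbroken $U(1)$ with coupling $g$, it requires \cite{MVV,MVVV}
\begin{equation}
\label{eq:FL}
m^2\gtrsim\sqrt2\,g|q|\,V^{1/2}
\end{equation}
of every particle of mass $m$ and charge $q$. It has been applied to Higgs vacua, dark sectors, confinement and inflation \cite{Lee,MMO,Mishra,NY}.

The bound comes from charged Nariai black holes. Light charges discharge them in much less than a Hubble time, after which the spacetime crunches instead of relaxing to de Sitter space. The conjecture is that quantum gravity does not allow this. As formulated in Sec.~2.1 of \cite{MVVV}, it does not need a de Sitter vacuum. It needs only a Nariai solution on which the scalars are stable, even if the flux is what stabilizes them, and the solution may be dyonic. I assume FL in this form throughout.

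Ref.~\cite{MVVV} deduced that the Higgs potential cannot have a symmetric local minimum. Venken \cite{Venken} constrained the symmetric maximum by stabilizing it with a thermal bath. For a tachyonic mass term $-\mu^2$, height $V_0$ and quartic coupling $\lambda$, the result is
\begin{equation}
\label{eq:thermal}
\frac{\mu^2}{\sqrt{V_0}}>\alpha\sqrt{\frac{c}{\sigma}}\,,\qquad\text{or}\qquad \lambda>\frac{c\,\alpha^2}{4\sigma}\,.
\end{equation}
Here $\alpha T^2$ is the thermal mass squared, $\sigma T^4$ is the radiation density, and $c$ is the largest ratio of radiation to vacuum energy at which FL may be used. To my knowledge this is the strongest FL constraint on a symmetric maximum so far. It leaves $c$ unknown, it disappears when there are many light species, and it does not decide whether first-order transitions are allowed.

In this note I replace the bath by a magnetic field. The black holes are then exact solutions, and one finds
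\begin{equation}
\label{eq:intro}
\frac{\mu^2}{\sqrt{V_0}}\geq\sqrt2\,g|q|\,,\qquad\text{or}\qquad\lambda\geq\frac{g^2q^2}{2}\,.
\end{equation}
Both $c$ and $\sigma$ have dropped out. For $\alpha\sim g^2$ the lower bound on $\lambda$ has grown by a factor of order $\sigma/g^2$.

Symmetry restoration by magnetic fields is an old subject, in superconductors \cite{Abrikosov}, in particle physics \cite{SS,AO} and near magnetic black holes \cite{LNW,Maldacena}. Magnetic backgrounds also enter the discussion of FL in \cite{MVVV}. The contribution here is to find exactly when restoration is possible on the Nariai branch, and to show that whenever it is, the Higgs itself can drive a rapid discharge and a crunch.

In Sec.~\ref{sec:main} we derive the bound and apply it to Higgs masses and phase transitions. In Sec.~\ref{sec:inflation} we turn to inflation. In Sec.~\ref{sec:caveats} we discuss two caveats: recent objections to FL, and the theories that the argument does not reach. We conclude in Sec.~\ref{sec:discussion}.

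\section{Constraining Higgsings}
\label{sec:main}

\subsection{Applying Festina Lente in a Magnetic Field}

Consider the four-dimensional action
\begin{equation}
S=\int d^4x\sqrt{-\det g_{\mu\nu}}\left[\frac{M_P^2}{2}R-\frac14F_{\mu\nu}F^{\mu\nu}-\sum_i|(\partial-igq_iA)\phi_i|^2-V(\phi)+\dots\right],
\end{equation}
with constant $g$ and integer charges, some of which may vanish. The dots may contain fermions and other gauge factors commuting with the $U(1)$. We write $e_i=g|q_i|$.

By a \emph{hilltop} we mean a critical point of $V$ at which the $U(1)$ is unbroken, $V=V_0\equiv3M_P^2H^2>0$, and at least one scalar is tachyonic. The mass matrix there commutes with the charge, so we take each $\phi_i$ to have a definite $m_i^2$.

We work to leading order in the regime
\begin{equation}
\label{eq:regime}
H/M_P\ll g^3\ll1\,.
\end{equation}
Quartic couplings are counted as $\mathcal O(g^2)$, and Yukawa and other gauge couplings as $\mathcal O(g)$. The charges and the ratios $m_i^2/(g\sqrt{V_0})$ are held fixed.

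It is useful to see first why a bath cannot give an exact Nariai solution. In spherical symmetry, let $k$ be the tangent to a radial null geodesic with affine parameter $s$. The Raychaudhuri and Einstein equations give, for the area radius $r$,
\begin{equation}
\label{eq:ray}
\frac{d^2r}{ds^2}=-\frac{r\,T_{kk}}{2M_P^2}\,,\qquad T_{kk}\equiv T_{\mu\nu}k^\mu k^\nu .
\end{equation}
A Nariai geometry has constant $r$ and so needs $T_{kk}=0$. Thermal radiation has $T_{kk}>0$, whereas radial electric and magnetic fields have $T_{kk}=0$.

We therefore place the scalars at the hilltop, which solves their equations of motion, and turn on constant radial fields $E,B\geq0$ on
\begin{equation}
ds^2=-dt^2+\cosh^2(t/\ell)\,dx^2+r_0^2\,d\Omega_2^2\,.
\end{equation}
With $u=(E^2+B^2)/2$, the stress tensor has $\rho=-p_x=V_0+u$ and $p_\perp=u-V_0$. The Einstein equations reduce to
\begin{equation}
\label{eq:nariai}
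\frac{M_P^2}{r_0^2}=V_0+u\,,\qquad\frac{M_P^2}{\ell^2}=V_0-u\,.
\end{equation}
These are the dyonic Nariai solutions \cite{Romans}. They exist precisely when
\begin{equation}
\label{eq:Bmax}
\sqrt{E^2+B^2}<B_{\max}\equiv\sqrt{2V_0}\,,
\end{equation}
subject to flux quantization, $n=2gBr_0^2\in\mathbb Z$. All of them have $\ell\geq r_0>M_P/B_{\max}$.

Now expand $\phi_i$ in monopole harmonics \cite{WuYang}. Let $Q=|q_i|n/2=e_iBr_0^2$. Minus the covariant Laplacian on the sphere has eigenvalues $[j(j+1)-Q^2]/r_0^2$ with multiplicity $2j+1$, where $j=Q+p$ and $p=0,1,\dots$. The resulting fields on $dS_2$ have masses
\begin{equation}
\label{eq:landau}
M_{i,p}^2=m_i^2+(2p+1)\,e_iB+\frac{p(p+1)}{r_0^2}\,.
\end{equation}
We call a solution \emph{tachyon-free} if all matter modes have $M^2\geq0$. Fermions and neutral gauge fields always do. By Eq.~\ref{eq:landau}, the solution is therefore tachyon-free if and only if
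\begin{equation}
\label{eq:Bstar}
B\geq B_*\equiv\max_{i:\;m_i^2<0}\frac{|m_i^2|}{e_i}\,,
\end{equation}
where $B_*=\infty$ if there is a neutral tachyon.

Since $V'=0$ and $g$ is constant, the scalars do not mix with the metric or the photon at quadratic order. Up to a duality rotation, the fluctuations of those two fields are the same as for the electric Nariai solution used in \cite{MVV}.

We can now state the one conjectural input.
\begin{quote}
\textbf{(H)} In a theory consistent with quantum gravity, no tachyon-free Nariai solution with $E$ of order $\sqrt{V_0}$ loses a finite fraction of its electric field in a time parametrically shorter than $r_0$.
\end{quote}
For $B=0$ at a minimum of $V$, this is the requirement behind Eq.~\ref{eq:FL}. We will not use the numerical coefficient in that equation.

\subsection{Discharge}
\label{sec:discharge}

If $B_*\geq B_{\max}$, then Eqs.~\ref{eq:Bmax} and \ref{eq:Bstar} are incompatible, and (H) says nothing about the hilltop. Suppose instead that $B_*<B_{\max}$, and choose
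\begin{equation}
\label{eq:choice}
E=\tfrac13(B_{\max}-B_*)\,,\qquad B=B_*+E\,.
\end{equation}
Then $\sqrt{E^2+B^2}\leq E+B=B_{\max}-E$, so the solution exists. It is tachyon-free because $B>B_*$. Note also that $B\geq B_{\max}/3$.

Flux quantization is no obstacle. At fixed $E$, the flux $n=4gM_P^2B/(B_{\max}^2+E^2+B^2)$ has a positive derivative in $B$ and is of order $gM_P/H\gg1$. Rounding it to an integer changes $B$ by a negligible fraction.

Let $e$ be the coupling of a scalar that attains the maximum in Eq.~\ref{eq:Bstar}. Its lowest Landau level has
\begin{equation}
M^2=e(B-B_*)=eE\,.
\end{equation}
The magnetic field has thus turned the tachyon into a stable but light charged particle.

As in \cite{MVV}, we start at $t=0$ with no charged particles present. Since $eEr_0^2\gg1$, flat-space rates apply. A two-dimensional charged field produces on average $(eE/2\pi)\exp(-\pi M^2/eE)$ pairs per unit length and time \cite{Nikishov}. The lowest level contains $eB/2\pi$ such fields per unit area. Its rate per unit volume is therefore
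\begin{equation}
\label{eq:rate}
\Gamma=\frac{e^2EB}{4\pi^2}\exp(-\pi)\,.
\end{equation}
Higher levels and other species have rates $\Gamma_a\geq0$. Summing over all of them, define
\begin{equation}
\label{eq:omega}
\omega^2\equiv\frac2E\sum_ae_a\Gamma_a\;\geq\;\frac{e^3B}{2\pi^2}\exp(-\pi)\,.
\end{equation}

Pairs form and become relativistic in a time $t_0\sim(eE)^{-1/2}$, and $\omega t_0=\mathcal O(g)$. For $t_0\ll t\ll\omega^{-1}$, a particle created at time $t'$ moves along $x$ with momentum $e_aE(t-t')$. Collisions are of higher order in the couplings. The current is $2\sum_ae_a\Gamma_at=\omega^2Et$. The energy density and the longitudinal pressure of the particles both equal $\sum_ae_a\Gamma_aEt^2$. Using Maxwell's equation, and taking $k=\partial_t\pm\partial_x$, we get
\begin{equation}
\label{eq:discharge}
E(t)\simeq E\left(1-\tfrac12\omega^2t^2\right),\qquad T_{kk}\simeq\omega^2E^2t^2\,.
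\end{equation}
As a check, the energy density $\omega^2E^2t^2/2$ gained by the particles equals that lost by the field.

A fixed fraction of the field is thus lost by the time $\zeta/\omega$, where $\zeta$ is any small fixed number. From $B\geq B_{\max}/3$, $r_0>M_P/B_{\max}$ and $B_{\max}=\sqrt6M_PH$ we find
\begin{equation}
\label{eq:fast}
(\omega r_0)^2\geq\frac{\exp(-\pi)}{6\sqrt6\,\pi^2}\,\frac{e^3M_P}{H}\,,
\end{equation}
which is parametrically large in the regime of Eq.~\ref{eq:regime}.

The symmetric phase may be only metastable. However, rescaling the fields by $1/g$ puts a factor $1/g^2$ in front of the matter action. The fraction of the volume that tunnels within a time $\omega^{-1}$ is therefore exponentially small in $1/g^2$.

The solution in Eq.~\ref{eq:choice} thus violates (H). We conclude that (H) requires $B_*\geq B_{\max}$. That is, \emph{at every hilltop at least one tachyon satisfies}
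\begin{equation}
\label{eq:main}
\boxed{\;|m^2|\geq\sqrt2\,g|q|\,V_0^{1/2}\;}
\end{equation}

The coefficient is exact at leading order in the couplings. Nothing about the Schwinger rate enters it, because it marks the point at which tachyon-free solutions cease to exist. For the same reason, these solutions cannot give a larger one. It equals the coefficient in Eq.~\ref{eq:FL}, which \cite{MVVV} fixed by a different argument, matching to the weak gravity conjecture.

\subsection{The Crunch}
\label{sec:crunch}

The motivation for (H) is that a rapid discharge ends in a crunch. We should check this in our setting, where magnetic flux is left over and the Higgs may eventually roll. The following focusing argument is in the spirit of \cite{Penrose} and of Appendix~D of \cite{MVV}. It needs neither homogeneity nor an equation of state.

Take a spherically symmetric spacetime with a Cauchy slice $\Sigma\cong S^1\times S^2$. Normalize the future-directed radial null geodesics to unit energy on $\Sigma$, where $s=0$. Assume the following.
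\begin{enumerate}
\item On $\Sigma$, $r\leq r_c$ and $|dr/ds|\leq\epsilon$.
\item $T_{kk}\geq0$ along these geodesics.
\item There are $s_1,\eta>0$ such that each geodesic which reaches $s=s_1$ has
\begin{equation}
I\equiv\frac1{2M_P^2}\int_0^{s_1}r\,T_{kk}\,ds\geq\epsilon+\eta\,.
\end{equation}
\end{enumerate}

By Eq.~\ref{eq:ray}, $dr/ds$ never increases. It is therefore at most $\epsilon$ for $s\leq s_1$, and at most $-\eta$ afterwards. Since $r$ must stay positive, each geodesic obeys
\begin{equation}
\label{eq:crunch}
r\leq r_c+\epsilon s_1\,,\qquad s\leq s_1+\frac{r_c+\epsilon s_1}{\eta}\,.
\end{equation}
Every point to the future of $\Sigma$ lies on such a geodesic, because $\Sigma$ is a Cauchy slice. Hence all radial light rays are future incomplete. Moreover $r$ is bounded everywhere, so no region expands into de Sitter space.

We now apply this to the discharge. Take the time-symmetric slice of a dyonic Reissner--Nordstr\"om--de Sitter black hole between its black hole and cosmological horizons, doubled to make it closed. If $f(r)$ is the usual metric function, then $dr/ds=\pm\sqrt f$ on this slice. The first condition holds with $\epsilon^2=\max f$, which vanishes in the Nariai limit.

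The second condition holds for classical gauge fields, for classical scalars with any potential, and for any gas of particles. We assume it for the stress tensor averaged over times longer than $t_0$.

For the third, take $s_1=\zeta/\omega\ll r_0$. At small $\epsilon$ the fields are nearly uniform on $\Sigma$, and $s\simeq t$, $r\simeq r_0$ up to $s_1$. Eqs.~\ref{eq:nariai} and \ref{eq:discharge} then give
\begin{equation}
I\simeq\epsilon_0\equiv\frac{\zeta^3}{6}\,\frac{E^2}{V_0+u}\,\frac1{\omega r_0}>0\,.
\end{equation}
The solution in Eq.~\ref{eq:choice} therefore crunches, whatever the Higgs does later. So do the neighbouring black holes with $\epsilon<\epsilon_0$, which have two distinct horizons.

\subsection{Higgsing}
\label{sec:higgs}

For a single Higgs multiplet with $e=g|q|$, take
\begin{equation}
V=-\mu^2|\phi|^2+\lambda|\phi|^4+\frac{\mu^4}{4\lambda}+V_{\rm vac}\,,\qquad V_{\rm vac}\geq0\,.
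\end{equation}
Eq.~\ref{eq:main} gives $\mu^4\geq2e^2V_0\geq e^2\mu^4/2\lambda$, so
\begin{equation}
\label{eq:lambda}
\lambda\geq\frac{e^2}{2}\,.
\end{equation}
In the abelian Higgs model the broken vacuum has $m_H^2=2\mu^2$ and $m_A^2=e^2\mu^2/\lambda$. The bound is then
\begin{equation}
\label{eq:typeII}
m_H\geq m_A\,,
\end{equation}
which says that the vacuum cannot be a type I superconductor. Indeed, for $V_{\rm vac}=0$, $B_*$ is Abrikosov's upper critical field, and the largest field a Nariai black hole can carry equals the thermodynamic critical field.

To compare with \cite{Venken}, let $T_c^2=\mu^2/\alpha$ be the temperature at which the origin becomes stable. Eq.~\ref{eq:main} can be written as
\begin{equation}
\frac{\sigma T_c^4}{V_0}\geq\frac{2\sigma e^2}{\alpha^2}\,.
\end{equation}
The thermal bound is the same inequality with $c$ on the right, and \cite{Venken} estimates $c<1$. Ours is stronger whenever $2\sigma e^2>c\alpha^2$. This holds at weak coupling unless $e$ is much smaller than the other couplings of the Higgs.

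For example, the abelian Higgs model has $\alpha=e^2/4+\lambda/3$ \cite{DJ} and $\sigma=2\pi^2/15$. Eq.~\ref{eq:thermal} then asks for $\lambda\gtrsim0.012\,c\,e^4$. Eq.~\ref{eq:lambda} is stronger by a factor of about $42/(ce^2)$.

In the Standard Model we put the flux in hypercharge. All components of the doublet have $e=g'/2$, and the $W$ bosons are neutral. With $g'\simeq0.357$,
\begin{equation}
\lambda\geq\frac{g'^2}{8}\simeq0.016\,.
\end{equation}
The measured value is $\lambda\simeq0.13$. At tree level, $V_0$ could thus be raised by a factor of $8$ at fixed $\mu$ before the bound fails. With the numbers used in \cite{Venken}, the thermal bound allows a factor $3.08^4/c\simeq90/c$.

The argument extends to several canonically normalized $U(1)$ factors, with charge vectors $\vec e_i$. Put both fields along a unit vector $\vec\nu$, so that $e_i$ becomes $|\vec e_i\cdot\vec\nu|$. Violating Eq.~\ref{eq:main} is an open condition on $\vec\nu$, so flux quantization is again harmless. Hence
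\begin{equation}
\label{eq:multi}
\text{for every }\vec\nu\text{, some tachyon has}\quad|m_i^2|\geq|\vec e_i\cdot\vec\nu|\sqrt{2V_0}\,.
\end{equation}

This provides a consistency check. Combine decoupled abelian Higgs sectors that each obey $B_{*i}^2\geq2V_i$. Their common hilltop has the larger height $V_0=\sum_iV_i$. Stabilizing it needs $|\vec B|^2\geq\sum_iB_{*i}^2\geq2V_0$, so Eq.~\ref{eq:multi} holds automatically.

\subsection{The Order of the Phase Transition}

At weak coupling, the thermal transition of the abelian Higgs model is described by a three-dimensional Ginzburg--Landau theory \cite{KLRS}. Its order depends on a single parameter $\kappa$, which at leading order is
\begin{equation}
\kappa=\frac{\sqrt\lambda}{e}=\frac{m_H}{\sqrt2\,m_A}\,.
\end{equation}
The lattice study \cite{MHS} finds a first-order transition for $\sqrt2\,\kappa$ below $0.76\pm0.04$, and a continuous one above. Eq.~\ref{eq:typeII} requires $\sqrt2\,\kappa\geq1$.

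Given (H) and this lattice result, \emph{the entire first-order region of the weakly coupled abelian Higgs model is in the swampland}. For this model, that answers the question left open in \cite{Venken}. A bound of the form $\lambda\gtrsim e^4$ could not have done so for any fixed $c$, since the first-order region extends up to $\lambda\simeq0.29\,e^2$. Models with further fields can have first-order transitions of a different origin, and must be tested against Eq.~\ref{eq:main} individually.

\section{Constraining Inflation}
\label{sec:inflation}

If the Standard Model is unchanged during inflation, Eq.~\ref{eq:FL} applied to the electron limits the inflationary scale to about an MeV \cite{MVV}. One way out is to give the Higgs a large expectation value \cite{Lee}. Another is to break the whole gauge group along supersymmetric flat directions \cite{NY}. Both move the inflationary vacuum away from the symmetric point. Eq.~\ref{eq:main} constrains the symmetric point whether or not the universe sits there.

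Suppose the inflaton is a gauge singlet. Set the hypercharged scalars to zero and place the remaining scalars at a minimum. Assume that the inflaton still rolls slowly there, so that it can be treated as frozen, as is usual in applications of FL \cite{MVV}. Assume also that $V_0\geq V_{\rm inf}$, which holds if the condensates form by rolling down from this point.

The quarks and leptons are massless there. By the counting that led to Eq.~\ref{eq:omega}, their lowest Landau levels alone give
\begin{equation}
\omega^2\geq\frac{g'^3B}{4\pi^2}\sum_{\rm Weyl}|Y|^3=\frac{41\,g'^3B}{24\pi^2}\,,\qquad\text{so}\qquad(\omega r_0)^2\gtrsim10^{-3}\,\frac{M_P}{H}\,.
\end{equation}
The discharge is fast for all Hubble rates allowed by the limit on tensor modes, $H\lesssim5\times10^{13}$ GeV \cite{BK}. At the top of this range the estimate gives only $\omega r_0\gtrsim7$, and it improves as $H^{-1/2}$.

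If this point had no tachyon, the fermions would violate (H). It must therefore be a hilltop, and Eq.~\ref{eq:main} gives
\begin{equation}
\label{eq:inf}
V_{\rm inf}\leq\max_{i:\;m_i^2<0}\frac{m_i^4}{2g'^2Y_i^2}\,.
\end{equation}

First suppose that the Higgs is the only tachyon, and that $g'$ and $\mu\simeq88.5$ GeV keep their present values. Then
\begin{equation}
V_{\rm inf}^{1/4}\leq\frac{2^{1/4}\mu}{\sqrt{g'}}\simeq176\ \text{GeV}\,.
\end{equation}
This is independent of the Yukawa couplings and of the potential at large field values. For comparison, \cite{Venken} obtains $V_{\rm inf}^{1/4}\ll10^5$ GeV at fixed QCD scale, and its Higgs argument gives a few times $10^7$ GeV. Those scales are reached by making many species light. At fixed $g'$ and $\mu$, doing so does not relax Eq.~\ref{eq:inf}.

Next suppose that the tachyonic masses are Hubble-induced, $m_i^2=-c_iH^2$, and that the inflaton dominates the energy. Every squark, slepton and Higgs of the minimal supersymmetric Standard Model has $|Y|\geq1/6$. Hypercharge flux therefore lifts all flat directions at once. Eq.~\ref{eq:main} demands, for some $i$,
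\begin{equation}
c_i\geq\sqrt6\,g'|Y_i|\,\frac{M_P}{H}\gtrsim7\times10^3\,.
\end{equation}
The mechanism of \cite{NY}, and the gravity-mediated example of \cite{Lee}, have $c_i=\mathcal O(1)$. They satisfy FL in the inflationary vacuum but are incompatible with (H).

Some options remain. The tachyonic masses squared could be of order $g'\sqrt{V_{\rm inf}}$, or $g'$ could be tiny during inflation. The inflationary energy could also be absent at the symmetric point, as it is in Higgs inflation.

\section{Two caveats}
\label{sec:caveats}

\subsection{The status of Festina Lente}

Hypothesis (H) is not proved here, and FL itself is disputed \cite{ASV,ALSS}. Ref.~\cite{ALSS} shows, under regularity assumptions, that a slow discharge never takes a black hole across the Nariai boundary. For a fast discharge, it gives evidence that the global crunch comes from exactly homogeneous initial conditions, and that physically reasonable ones hide the crunch behind a horizon.

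Sec.~\ref{sec:crunch} does not conflict with the first result, since our discharge is fast. It bears on the second, since it shows that exact homogeneity is unnecessary. It is enough that pairs are produced across a closed slice on which the null expansions are small. It does not show that such data can be prepared, or that quantum gravity must forbid their crunch.

A reader who rejects FL, or accepts it only at true minima of $V$, should accept neither Eq.~\ref{eq:thermal} nor Eq.~\ref{eq:main}. The statement that does not rely on the conjecture is that tachyon-free, rapidly discharging Nariai solutions exist at a hilltop exactly when Eq.~\ref{eq:main} fails.

The bound also offers a test of (H) that needs no de Sitter construction, because it applies when $V_{\rm vac}=0$. One controlled Minkowski compactification containing a minimal abelian Higgs sector with $m_H<m_A$, with all other scalars stable at the hilltop, would refute it. A pure D-term potential, $V=\frac12g^2(q|\phi|^2-\xi)^2$ with $q\xi>0$, has $m^2=-g^2q\xi$ and $V_0=g^2\xi^2/2$, and so saturates Eq.~\ref{eq:main}. Fayet--Iliopoulos terms were related to Eq.~\ref{eq:FL} in \cite{MVVV}.

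\subsection{Simple groups, neutral tachyons, and confinement}

We placed the flux in a $U(1)$ factor. If it lies in the Cartan subalgebra of a simple group, the charged gauge bosons have a tachyonic Landau level \cite{NO}, and (H) does not apply.

One could adopt a stronger hypothesis, closer to the way nonabelian fields are treated in \cite{MVVV,Venken}. There, only the scalars are required to be stable, and the massless gauge bosons count as the particles that violate FL. Under that hypothesis, Eqs.~\ref{eq:Bmax} and \ref{eq:Bstar} give Eq.~\ref{eq:multi} for every Cartan direction.

For an $SU(2)$ doublet both components have $e=g_2/2$, so at tree level
\begin{equation}
\lambda\geq\frac{g_2^2}{8}\,,\qquad m_H\geq m_W\,.
\end{equation}
The Standard Model passes by a factor of $2.4$ in $\lambda$. The first-order line of the $SU(2)$ doublet model ends at $\lambda/g_2^2=0.0983(15)$, in terms of three-dimensional couplings \cite{RTKLS}. This is below $1/8$, so first-order transitions would again be excluded. The stronger hypothesis is not used anywhere else in this note.

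Neither hypothesis constrains a tachyon that is neutral under the whole Cartan subalgebra, such as a zero-weight component of an adjoint Higgs. I have also not improved the confinement bound of \cite{Venken}. In these cases one still has to rely on the thermal argument.

\section{Discussion}
\label{sec:discussion}

In this note I have used magnetic flux to apply Festina Lente at unstable points of a scalar potential. The outcome has the same form as the original bound. At a minimum, every charged particle must have $m^2\gtrsim\sqrt2\,g|q|\sqrt V$. At a hilltop, at least one tachyon must satisfy this inequality with $|m^2|$ in place of $m^2$, and the coefficient is derived exactly at leading order.

For a Higgs charged under a $U(1)$ factor, the lower bound on the quartic coupling rises from order $g^4/\sigma$ to $g^2q^2/2$. This covers the electroweak theory and minimal models of $U(1)_{B-L}$ or dark $U(1)$ breaking. Where such a sector is described by the weakly coupled abelian Higgs model, its transition is continuous and its strings are not of type I. Observing gravitational waves from bubble collisions in such a sector would therefore count against (H).

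The main open problem is to reach adjoint Higgs fields and confining theories, where no stable abelian flux is available to restore the symmetric phase. It would also be useful to compute the one-loop corrections to $B_*$ and $B_{\max}$. Top loops are important near $\lambda\simeq g'^2/8$, so these corrections are needed to turn Eq.~\ref{eq:lambda} into a precise bound on the Higgs pole mass.

\end{document}
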